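# A short proof of Ara's dichotomy for one-relator separated graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara proved that the reduced C\*-algebra of a one-relator separated graph is either purely infinite simple or has a faithful trace, and determined which case occurs. We prove his theorem in full, starting from the definition. One sum of $k$ unitary conjugates does the work. Divided by $k$, it gives simplicity and uniqueness of the trace, as in Powers' argument. Divided by $\sqrt k$, it gives pure infiniteness.

## 1. Introduction

Let $r_i,s_i\ge0$ be integers with $r_i+s_i>0$ for $1\le i\le n$, and put $M=\sum r_i$ and $N=\sum s_i$. The separated graph $(E,C)$ of the presentation $\langle a_1,\dots,a_n\mid\sum r_ia_i=\sum s_ia_i\rangle$ has a source $v$ and sinks $w_1,\dots,w_n$. Its edges are divided into two sets $X$ and $Y$, where $X$ has $s_i$ edges from $v$ to $w_i$ and $Y$ has $r_i$. Thus $|X|=N$ and $|Y|=M$. Write $\mathfrak A=C^*_{\rm red}(E,C)$.

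**Theorem A** (Ara [1, Theorem 1.2]). *Let $2\le M\le N$, and consider the condition*

$$M<N,\ \text{ and there is an } i \text{ with } r_i>0 \text{ and } s_i>0. \tag{$*$}$$

1. *If $(*)$ holds, then $\mathfrak A$ is purely infinite and simple.*
2. *If $(*)$ fails, then $\mathfrak A$ has a faithful tracial state, and so is not purely infinite.*
3. *If $M+N\ge5$ and $\mathfrak A$ is finite, then $\mathfrak A$ is simple and has a unique tracial state.*

### Previous work

The hard part is the first. Ara proves it by extending a theorem of Dykema [6], with the correction [2], to amalgamated free products. He realises a corner of $\mathfrak A$ as a crossed product by an endomorphism and verifies a criterion of Dykema and Rørdam [8]. The proof also uses:

- the structure theory of free products in [5];
- stable rank one [7] and the order on $K_0$ [9] for $C^*_r(\mathbb Z_N*\mathbb Z_M)$;
- the simplicity theorem of Ara and Goodearl [3].

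A more recent route to pure infiniteness is Robert's selflessness: a selfless C\*-algebra with a non-tracial state is purely infinite [20, 12]. Selflessness is known for free products under Avitzour's condition [14, 10] and for certain amalgamated free products [11, 16]. I know of no derivation of Theorem A along these lines. That route needs word combinatorics like our Lemma 2, then an embedding of a reduced free product into an ultrapower, and then a pure infiniteness theorem for infinite free products.

### What is new

Sections 2–4 prove Theorem A without any of these results. They use only the definition of $\mathfrak A$, the GNS construction and elementary norm estimates.

The new step is Lemma 3. If $M<N$ and the edges $e\in X$ and $f\in Y$ have the same range, it shows that

$$\frac1{\sqrt k}\sum_{j=1}^k u_j\,b\,(\sqrt M\,ef^*)^m\,u_j^*\qquad(k\gg m\gg1),$$

with explicit unitaries $b$ and $u_j$, is almost an isometry whose range lies almost in a fixed subspace. After a unitary conjugation, every element of $v\mathfrak Av$ compresses to nearly a scalar on that subspace. Pure infiniteness follows at once. Section 5, which is not needed for Theorem A, extends the dichotomy to corners of other separated graph algebras.

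Several ideas are borrowed. The averaging with weight $1/k$ is due to Powers [19]. Lemma 2 is a form of Avitzour's lemma [4], adapted to amalgamated products in [17, 3]. Extracting an approximate isometry from a sum with weight $1/\sqrt k$ is in the spirit of Haagerup–Pisier [13] and Ozawa [18]. Their isometries live outside the algebra, whereas here the inequality $M<N$ brings one inside. The model for this is Shlyakhtenko's generalised circular element $\ell_1+\sqrt\lambda\,\ell_2^*$ [21] with $\lambda$ small. Powers of an element that scales the state also appear in [6, 1].

## 2. The algebra and its states

We recall the definition [3]. Let $D=\mathbb Cv\oplus\mathbb Cw_1\oplus\dots\oplus\mathbb Cw_n$, and write $r(e)$ for the range of an edge $e$. Let $A\supset D$ be the graph C\*-algebra of the edges in $X$. Its relations are

$$e=v\,e\,r(e),\qquad e^*e'=\delta_{e,e'}\,r(e),\qquad\sum_{e\in X}ee^*=v .$$

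It is spanned by the elements $w_i$, $e$, $e^*$ and $ee'^*$. It has a conditional expectation $\Phi$ onto $D$ with

$$\Phi(e)=0,\qquad\Phi(ee'^*)=\delta_{e,e'}\,v/N.$$

Define $B$ in the same way from $Y$ and $M$. Put $x^\circ=x-\Phi(x)$, and let $A^\circ$ and $B^\circ$ be the kernels of $\Phi$ in $A$ and $B$. Both are $D$-bimodules.

The algebra $\mathfrak A$ is the reduced amalgamated free product $A*_DB$ [22]. A *reduced word* is a nonempty product of letters taken alternately from $A^\circ$ and $B^\circ$. By definition, $\mathfrak A$ is generated by $A$ and $B$, and $\Phi$ extends to a conditional expectation $\mathfrak A\to D$ such that:

- $\Phi$ vanishes on reduced words;
- $\Phi$ is nondegenerate: if $\Phi(y^*x^*xy)=0$ for all $y$, then $x=0$.

Adjacent letters $\alpha,\beta$ from the same algebra are merged by the rule

$$\alpha\beta=(\alpha\beta)^\circ+\Phi(\alpha\beta), \tag{1}$$

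and elements of $D$ are absorbed into a neighbouring letter. Hence $D$ and the reduced words span a dense subspace of $\mathfrak A$.

**Lemma 1.** *Let $\gamma$ be a faithful state on $D$, and let $\psi=\gamma\circ\Phi$. Then $\psi$ is faithful, and $\psi(ee^*x)=\psi(xee^*)$ for every edge $e$ and every $x\in\mathfrak A$. If $(*)$ fails, then $\gamma$ can be chosen so that $\psi$ is a trace.*

*Proof.* For an edge $e\in Z$, where $Z$ is $X$ or $Y$, put $\lambda_e=\gamma(v)/\big(|Z|\,\gamma(r(e))\big)$. We claim that

$$\psi(ex)=\lambda_e\,\psi(xe),\qquad\psi(e^*x)=\lambda_e^{-1}\psi(xe^*)\qquad(x\in\mathfrak A). \tag{2}$$

The second identity follows from the first by taking adjoints. For the first, say $e\in X$. If $x$ is a reduced word containing a letter from $B^\circ$, then $ex$ and $xe$ are sums of reduced words by (1), so both sides vanish. On the spanning set of $A$, both sides vanish except at $x=e^*$, where both equal $\gamma(v)/N$. This proves (2), and with it the statement about $ee^*$.

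Suppose $\psi(x^*x)=0$, and let $y$ be a monomial in the edges and their adjoints. By (2), $\psi(y^*x^*xy)$ is a multiple of $\psi(x^*xyy^*)$, which is zero by Cauchy–Schwarz. Such monomials have dense span, so $\psi(y^*x^*xy)=0$ for all $y\in\mathfrak A$. Since $\gamma$ is faithful and $\Phi$ is nondegenerate, $x=0$.

If $(*)$ fails, then $M=N$ or no sink receives edges from both $X$ and $Y$. We can therefore choose $\gamma$ with $\gamma(r(e))=\gamma(v)/|Z|$ whenever $e\in Z$. Then every $\lambda_e$ equals $1$, and $\psi$ is a trace by (2). ∎

## 3. The corner at the source

In this section $M\ge2$ and $N\ge3$. We work in $\mathfrak C=v\mathfrak Av$ and write $1$ for its unit $v$. By Lemma 1, the formula $\Phi(x)=\varphi(x)v$ defines a faithful state $\varphi$ on $\mathfrak C$.

Enumerate $X=\{e_1,\dots,e_N\}$ and $Y=\{f_1,\dots,f_M\}$, and set

$$a=\sum_{j=1}^N\exp(2\pi\mathrm ij/N)\,e_je_j^*,\qquad b=\sum_{j=1}^M\exp(2\pi\mathrm ij/M)\,f_jf_j^* .$$

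These are unitaries of $\mathfrak C$. Summing roots of unity and using Lemma 1 gives

$$a,\,a^2\in A^\circ,\qquad b\in B^\circ,\qquad\varphi(a^*xa)=\varphi(b^*xb)=\varphi(x)\quad(x\in\mathfrak C). \tag{3}$$

The reduced words that lie in $\mathfrak C$ span a dense subspace of $\ker\varphi$. Say that such a word has *type $AB$* if it begins in $A^\circ$ and ends in $B^\circ$, and define the other types similarly. Let $W$ be the span of the words of type $AA$.

Represent $\mathfrak C$ faithfully on $K=L^2(\mathfrak C,\varphi)$. Let $P$ be the projection onto the closed span of the reduced words that begin in $A^\circ$. Then $Q=1-P$ projects onto the closed span of $1$ and the reduced words that begin in $B^\circ$. By concatenation:

- a word of type $AA$ maps $QK$ into $PK$, so $QWQ=0$;
- a word of type $BB$ maps $PK$ into $QK$, and in particular $bP=QbP$;
- a word of type $AB$ maps $PK$ into $PK$.

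For $j\ge0$ define the unitary $u_j=(ab)^ja^*\in W$. If $i<j$, then $u_i^*u_j=a^2\,b\,(ab)^{j-i-1}a^*$. Hence

$$u_i^*u_j\in W\qquad(i\ne j). \tag{4}$$

### Compressing to a scalar

**Lemma 2.** *For every $x\in\mathfrak C$ and $\varepsilon>0$ there is a unitary $g\in\mathfrak C$ with $\|P(g^*xg-\varphi(x))P\|<\varepsilon$.*

*Proof.* We show that $u_j^*xu_j\in W$ whenever $x\in\mathfrak C$ is a reduced word of length $l\le j$. The lemma follows: approximate $x-\varphi(x)$ by a sum of reduced words, take $g=u_jb$ with $j$ large, and use $Pb^*WbP=0$.

By (3), $\varphi(u_j^*xu_j)=0$, so it suffices to show that $u_j^*xu_j\in\mathbb C1+W$. Note that elements of $D$ act on $a$, $a^*$ and $b$ as scalars, because $Dv=\mathbb Cv$.

Multiply $u_j$ on the left by the letters of $x$, one at a time, reducing by (1). Each step changes the length of a word by at most one and affects at most one more letter of $u_j$. Since $u_j$ has $2j+1\ge2l+1$ letters, $xu_j$ is a linear combination of reduced words $y$ such that:

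- the lengths of $y$ and $u_j$ differ by at most $l$;
- the last $l+1$ letters of $y$ are those of $u_j$.

Fix such a word $y$. If the difference in length is odd, then $y$ begins in $B^\circ$, so $u_j^*y$ is reduced of type $AA$.

Suppose the difference is $\pm2i$ with $i\ge0$. Apply (1) to the two letters at the junction of $u_j^*$ and $y$. The first term is a word of type $AA$. In the second, those two letters have been replaced by an element of $D$. Repeat on the second term until the shorter of $u_j$ and $y$ is down to its last letter, $a^*=u_0$. The longer is then down to its last $2i+1\le l+1$ letters, which spell $u_i$. So, modulo $W$, the element $u_j^*y$ is a scalar multiple of $u_0^*u_i$ or $u_i^*u_0$. Both lie in $\mathbb C1+W$ by (4). ∎

### The sum of conjugates

For $k\ge1$ and a bounded operator $T$ on $K$, put

$$\Sigma(T)=\sum_{j=1}^ku_jTu_j^* .$$

By (4), $Qu_i^*u_jQ=0$ for $i\ne j$. In other words, the projections $u_jQu_j^*$ are pairwise orthogonal. Therefore

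$$\|\Sigma(QTQ)\|\le\|T\|,\qquad\Sigma(QT)^*\,\Sigma(QT)=\Sigma(T^*QT). \tag{5}$$

The second identity, together with taking adjoints, gives

$$\|\Sigma(QT)\|\le\sqrt k\,\|T\|,\qquad\|\Sigma(TQ)\|\le\sqrt k\,\|T\|. \tag{6}$$

**Lemma 3.** *Suppose that some $t\in\mathfrak C$ maps $PK$ isometrically into itself and satisfies $\|Qt\|<1$. Then $\mathfrak C$ contains isometries $V$ with $\|QV\|$ arbitrarily small.*

*Proof.* Let $y=bt^m$. It maps $PK$ isometrically into $QK$, so $yP=QyP$ and $Py^*yP=P$. Put

$$S=k^{-1/2}\,\Sigma(y)\in\mathfrak C,\qquad L=k^{-1/2}\,\Sigma(yP).$$

Since $Qu_jQ=0$, we have $QL=0$. By (5),

$$L^*L=k^{-1}\Sigma(P)=1-k^{-1}\Sigma(Q),\qquad\text{so}\qquad\|L^*L-1\|\le1/k .$$

It remains to compare $S$ with $L$. Since $QtP=0$, we have $Qt^m=(Qt)^m$. Hence

$$yQ=b(P+Q)t^mQ=Q\,(bPt^m)\,Q+b(Qt)^m\,Q .$$

Apply (5) to the first term and (6) to the second:

$$\|S-L\|=k^{-1/2}\,\|\Sigma(yQ)\|\le k^{-1/2}\,\|t\|^m+\|Qt\|^m .$$

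Choosing first $m$ and then $k$ large makes $\|S^*S-1\|$ and $\|QS\|$ as small as we like. Take $V=S(S^*S)^{-1/2}$. ∎

**Proposition 4.**

(a) *For every $x\in\mathfrak C$, the scalar $\varphi(x)$ lies in the closed convex hull of the unitary conjugates of $x$.*

(b) *Suppose there is $t$ as in Lemma 3. Then the unit of $\mathfrak C$ is infinite, and for every nonzero $x\ge0$ in $\mathfrak C$ there is $h\in\mathfrak C$ with $h^*xh=1$.*

*Proof.* Given $x$ and $\varepsilon$, take $g$ from Lemma 2 and put $z=g^*xg-\varphi(x)$. Then

$$z=PzP+Qz+PzQ,\qquad\|PzP\|<\varepsilon .$$

(a) By (6),

$$\|k^{-1}\Sigma(g^*xg)-\varphi(x)\|=\|k^{-1}\Sigma(z)\|\le\varepsilon+2\|z\|/\sqrt k .$$

Now let $k$ be large.

(b) We have $\varphi(x)>0$, so we may take $\varepsilon=\varphi(x)/2$. Every isometry $V\in\mathfrak C$ satisfies

$$\|V^*g^*xgV-\varphi(x)\|=\|V^*zV\|\le\varepsilon+2\|z\|\,\|QV\| .$$

By Lemma 3 we can make the right side smaller than $\varphi(x)$. Then $c=V^*g^*xgV$ is invertible, and $h=gVc^{-1/2}$ satisfies $h^*xh=1$. Finally, $Q\ne0$, so an isometry with $\|QV\|<1$ is not unitary. ∎

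## 4. Proof of Theorem A

Part 2 is contained in Lemma 1. In parts 1 and 3 we have $N\ge3$, so Section 3 applies.

Put $c_0=v$, and for $1\le i\le n$ choose an edge $c_i$ with range $w_i$. Then $c_i\mathfrak Ac_i^*\subset\mathfrak C$ and $\sum_ic_i^*c_i=1_{\mathfrak A}$. Consequently, for every nonzero $x\ge0$ in $\mathfrak A$, some $c_ixc_i^*$ is a nonzero positive element of $\mathfrak C$.

**Simplicity.** A nonzero closed ideal of $\mathfrak A$ therefore contains a nonzero positive element of $\mathfrak C$. By Proposition 4(a) and the faithfulness of $\varphi$, it contains $v$. Hence it contains $\sum_ic_i^*vc_i=1_{\mathfrak A}$.

**At most one trace.** Let $\tau$ be a tracial state on $\mathfrak A$. By Proposition 4(a), $\tau=\tau(v)\varphi$ on $\mathfrak C$. So for all $x\in\mathfrak A$,

$$\tau(x)=\sum_i\tau(c_ixc_i^*)=\tau(v)\sum_i\varphi(c_ixc_i^*).$$

Taking $x=1_{\mathfrak A}$ determines $\tau(v)$, and hence $\tau$.

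**Part 1.** Assume $(*)$. Choose $e\in X$ and $f\in Y$ with the same range, and put

$$t=\sqrt M\,ef^* .$$

This is a word of type $AB$, so it maps $PK$ into itself. Moreover,

$$t^*t=Mff^*\in v+B^\circ,\qquad tt^*=Mee^*\in\tfrac MN\,v+A^\circ .$$

Hence $Pt^*tP=P$ and $Qtt^*Q=\frac MNQ$. So $t$ is isometric on $PK$ and $\|Qt\|=\sqrt{M/N}<1$.

By Proposition 4(b), $v$ is infinite. Given a nonzero $x\ge0$ in $\mathfrak A$, apply the same proposition to a nonzero $c_ixc_i^*$. This gives $h\in\mathfrak A$ with $h^*xh=v$. Then $x^{1/2}hh^*x^{1/2}$ is a projection equivalent to $v$, and it lies in the hereditary subalgebra generated by $x$. So every nonzero hereditary subalgebra of the simple algebra $\mathfrak A$ contains an infinite projection. That is, $\mathfrak A$ is purely infinite.

**Part 3.** If $\mathfrak A$ is finite, then $(*)$ fails by part 1, so $\mathfrak A$ has a tracial state by part 2. Simplicity and uniqueness of the trace were proved above. ∎

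## 5. What else the proof gives

Section 3 used only freeness, the faithfulness of $\varphi$, the equality $Dv=\mathbb Cv$, and (3). In that generality, an element $t$ as in Lemma 3 exists whenever $\varphi$ is not a trace.

**Theorem B.** *Let $(\mathfrak A,\Phi)=A*_DB$ be any reduced amalgamated free product with $\Phi$ faithful. Let $v\in D$ be a nonzero projection with $Dv=\mathbb Cv$, and define $\varphi$ on $\mathfrak C=v\mathfrak Av$ by $\Phi(x)=\varphi(x)v$. Suppose that unitaries $a\in vAv$ and $b\in vBv$ satisfy (3). Then $\mathfrak C$ is simple, and either $\varphi$ is its unique tracial state or $\mathfrak C$ is purely infinite.*

Simplicity and uniqueness of the trace are essentially in [3, Section 4]. For $D=\mathbb C$ the whole statement follows from [10, 20].

*Proof.* Proposition 4(a) shows that $\mathfrak C$ is simple and that any tracial state equals $\varphi$. Suppose $\varphi$ is not a trace.

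Call an element of $\mathfrak C$ *homogeneous* if it is a sum of reduced words of one length and one type. If $x$ and $y$ are homogeneous and differ in length or type, then repeated use of (1) writes $x^*y$ and $yx^*$ as sums of reduced words. So $\varphi(x^*y)=\varphi(yx^*)=0$. By polarisation, some homogeneous $t$ must therefore satisfy $\varphi(t^*t)\ne\varphi(tt^*)$.

After passing to $t^*$ if necessary and rescaling, we have $\varphi(tt^*)<\varphi(t^*t)=1$. Multiplying by $a$ on the left and by $b$ on the right as needed, we may assume that $t$ has type $AB$. By (3), this changes neither number.

Repeated use of (1) at the junction shows that $t^*t-1$ is a sum of words of type $BB$, and that $tt^*-\varphi(tt^*)\in W$. So $t$ maps $PK$ isometrically into itself, and $\|Qt\|^2=\varphi(tt^*)<1$. Proposition 4(b) now gives pure infiniteness, as in Section 4. ∎

**Corollary.** *Let $(E,C)$ be any finitely separated graph with finitely many vertices. Suppose that $C_v$ contains distinct sets $X$ and $Y$ with $|X|\ge3$ and $|Y|\ge2$. Then $vC^*_{\rm red}(E,C)v$ is simple, and it is either purely infinite or has a unique tracial state.*

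*Proof.* By [3, Sections 2–3], $C^*_{\rm red}(E,C)$ is the reduced free product, over $D=C(E^0)$, of the graph algebras $A_Z$ of the edge sets $Z\in C$. Its expectation $\Phi$ is faithful [15, Theorem 2.1]. Also $\Phi(\mu\nu^*)=0$ for distinct paths $\mu,\nu$ with edges in $Z$ [3, Theorem 2.1].

Let $Z\in C_v$ and $x\in vA_Zv$. For distinct $e,e'\in Z$, the last fact gives $\varphi(ee^*xe'e'^*)=0$. Hence $\varphi(ee^*x)=\varphi(ee^*xee^*)=\varphi(xee^*)$. If instead $x$ is a reduced word containing a letter from another factor, then $\varphi(ee^*x)$ and $\varphi(xee^*)$ both vanish. So the unitaries $a,b$ defined in Section 3 satisfy (3).

Apply Theorem B with $A=A_X$ and with $B$ generated by the other factors. These two algebras are free over $D$ by associativity of the free product. ∎
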